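\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\fg{{\mathfrak g}}
\def\dbar{\bar{\partial}}
\def\one{{\mathbf 1}}

\begin{document}

\title[Circle symmetry and the WZNW measure]
{Circle Symmetry and the Wess-Zumino-Novikov-Witten Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Weitsman's theorem that the
Wess-Zumino-Novikov-Witten measures $\mu_\cG^{s,t}$, defined on a group
$\cG$ of maps from $\P^1$ to a complex Lie group, have total mass one.
These measures are pullbacks of white noise. We show that the map
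defining them is an open embedding whose image omits only a discrete
subset of each complex line through the origin. Since white noise is
invariant under multiplication by $e^{i\theta}$, the theorem follows by
averaging over the circle. The proof uses no classification or
stratification of holomorphic bundles and no Cameron-Martin formula, and
it applies to every circle invariant probability measure.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{w}, Weitsman gave a mathematical counterpart of several
supersymmetric path integrals by pulling white noise back along nonlinear
maps of Banach manifolds. The construction is local, so the total mass of
the resulting measure is a separate problem. The main theorem of \cite{w}
solves this problem for the Wess-Zumino-Novikov-Witten model. Here the
manifold is a group $\cG$ of based maps from $\P^1$ to a complex
semisimple group $G^\C$, and the map is
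$$\cF_s(g)=(-\Delta+1)^s(\dbar g\,g^{-1}).$$
The result is that $\cF_s$ is a diffeomorphism onto a set of full white
noise measure, so that the pullback $\mu_\cG^{s,t}$ has mass exactly one
(\cite{w}, Proposition 4.2 and Theorem 4).

The proof in \cite{w}, which is the only one I know of, rests on a
description of the complement of the image. By the work of Atiyah and
Bott \cite{ab}, this complement is a countable union of gauge orbits of
positive codimension, each containing smooth points with smooth normal
vectors. A small piece of an orbit has infinitely many disjoint normal
translates, and the Cameron-Martin formula then forces its measure to
vanish. Our aim is to prove the theorem without any of this geometry.
We use instead the fact that the equation $\dbar g\,g^{-1}=A$ becomes
linear in $g$ when it is written as $\dbar g=Ag$.

\subsection{A finite dimensional analog}
Consider the map $f:GL(N,\C)\to M_N(\C)$ given by $f(m)=I-m^{-1}$. It is
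an open embedding, with inverse $K\mapsto(I-K)^{-1}$. For any matrix $K$,
the multiple $zK$ lies in the image unless $1/z$ is an eigenvalue of $K$.
Thus each circle $\{e^{i\theta}K\}$ leaves the image at no more than $N$
points. A measure invariant under $K\mapsto e^{i\theta}K$ is an average
of uniform measures on these circles, so it gives the image full measure.

The argument needs only that $K$ has finitely many spectral values of
modulus one. This remains true for compact operators, and we will see that
the inverse of $g\mapsto\dbar g\,g^{-1}$ is given by the resolvent of a
compact operator.

\subsection{Outline of the paper}
Section 2 contains the averaging argument (Proposition \ref{circle}) and
the definition of the pullback measure. In Section 3 we show that
$g\mapsto\dbar g\,g^{-1}$ is an open embedding (Proposition \ref{open})
and study its image along a complex line (Proposition \ref{line}). These
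three propositions give Weitsman's theorem (Theorem \ref{mass}). From
\cite{w} we take only definitions. The sources of the ideas in the proof
are discussed in Remark \ref{credit}.

\section{Invariant measures and their pullbacks}

\subsection{White noise and the circle action}
Call a Borel measure on a complex Banach space {\em circle invariant} if
it is preserved by $y\mapsto e^{i\theta}y$ for every $\theta\in\R$.

Let $W$ be a complex Hermitian vector bundle over $\P^1$, and write
$\Gamma_\lambda(W)$ for its sections of Sobolev class $\lambda$. For
$\lambda<-1$ and $t>0$, {\em white noise} $\mu_W^t$ is the unique Borel
probability measure on $\Gamma_\lambda(W)$ such that
\begin{equation}\label{char}
\int\exp(i\,{\rm Re}\langle\phi,\sigma\rangle)\,d\mu_W^t(\sigma)
=\exp\Big(-\frac{\|\phi\|_{L_2}^2}{2t^2}\Big)
\end{equation}
for all $\phi\in\Gamma_{-\lambda}(W)$. The right side does not change when
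$\phi$ is multiplied by $e^{i\theta}$. By uniqueness, $\mu_W^t$ is circle
invariant.

\begin{Proposition}\label{circle}
Let $\mu$ be a circle invariant Borel probability measure on a separable
complex Banach space $Y$, and let $Z\subset Y$ be a Borel set. Suppose
that for each $y\in Y$ there are only finitely many $\theta\in[0,2\pi)$
with $e^{i\theta}y\in Z$. Then $\mu(Z)=0$.
\end{Proposition}

\begin{proof}
Let $\chi_Z$ be the indicator function of $Z$. By invariance and Fubini's
theorem,
\[
2\pi\mu(Z)=\int_0^{2\pi}\!\!\int_Y\chi_Z(e^{i\theta}y)\,d\mu(y)\,d\theta
=\int_Y\int_0^{2\pi}\chi_Z(e^{i\theta}y)\,d\theta\,d\mu(y)=0.\qedhere
\]
\end{proof}

\subsection{Pullbacks by open embeddings}
Let $X$ be a separable Banach manifold, let $\mu$ be a finite Borel
measure on $Y$, and let $F:X\to Y$ be a $C^1$ map whose derivative is
everywhere an isomorphism. The pullback $F^*\mu$ is defined in \cite{w},
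Section 2.2, by pushing $\mu$ forward under the local inverses of $F$ and
patching the results. If $F$ is also injective, it is a diffeomorphism
onto an open set, and the local inverses are restrictions of a single
map. In that case the definition reads
\begin{equation}\label{pull}
F^*\mu(B)=\mu(F(B))\qquad\text{for all Borel sets }B\subset X.
\end{equation}

\section{The Wess-Zumino-Novikov-Witten model on $\P^1$}

Give $\P^1$ its standard K\"ahler metric and fix a base point $p$.

\subsection{Analytical preliminaries}
Write $H_\nu$ and $\Omega^{0,1}_\nu$ for the functions and the
$(0,1)$-forms on $\P^1$ of Sobolev class $\nu$. Fix a real number $r>1$.
Besides the inverse function theorem, we need three textbook facts (see
e.g. \cite{taylor} for the first two and \cite{rudin}, Chapter 4, for the
third).

\begin{enumerate}
\item[(a)] {\em Sobolev and Rellich.} There are continuous inclusions
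$H_r\subset C^0$ and $H_{r+1}\subset C^1$, and the inclusion
$H_{r+1}\subset H_r$ is compact. For $\nu>1$ the products
$H_\nu\times H_\nu\to H_\nu$ and
$H_\nu\times\Omega^{0,1}_\nu\to\Omega^{0,1}_\nu$ are continuous.

\item[(b)] {\em The scalar $\dbar$ equation.} The operator $\dbar$ is an
isomorphism from $\{u\in H_{r+1}:u(p)=0\}$ onto
$\Omega^{0,1}_r$.\footnote{The elliptic operator
$\dbar:H_{r+1}\to\Omega^{0,1}_r$ has the constants as its kernel. Its
cokernel is dual to the space of holomorphic one-forms, which is zero on
$\P^1$.} We denote its inverse by $T$, and apply $T$ to matrices entry by
entry.

\item[(c)] {\em Riesz.} Let $K$ be a compact operator on a complex Banach
space. Then $I-zK$ is invertible whenever it is injective, and each
bounded subset of $\C$ contains only finitely many $z$ for which it is not
invertible. Away from these points, $(I-zK)^{-1}$ is holomorphic in $z$.
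\end{enumerate}

\subsection{The map $\cF$ is an open embedding}
Let $G$ be a compact semisimple Lie group, with complexification
$G^\C\subset SL(n,\C)$ and complexified Lie algebra $\fg^\C$. Then $G^\C$
is a closed complex Lie subgroup of $SL(n,\C)$,\footnote{After a
conjugation we have $G\subset SU(n)$, and $G^\C=G\exp(i\fg)$ is closed
because the polar decomposition is a homeomorphism.} and hence a closed
complex submanifold of $M_n(\C)$.

Let $E=H_{r+1}\otimes M_n(\C)$ be the algebra of matrix valued functions
of class $r+1$, with unit $\one$, and set
$$\cG=\{g\in E: g(\P^1)\subset G^\C,\ g(p)=\one\},\qquad
\cA=\Omega^{0,1}_r\otimes\fg^\C.$$
The group $\cG$ carries its usual Hilbert manifold structure: a chart at
$g$ is $\xi\mapsto ge^\xi$, where $\xi$ is near zero in
${\rm Lie}(\cG)=\{\xi\in H_{r+1}\otimes\fg^\C:\xi(p)=0\}$. Define
$$\cF(g)=\dbar g\,g^{-1}.$$

\begin{Proposition}\label{open}
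The map $\cF$ is a diffeomorphism of $\cG$ onto an open subset of $\cA$
containing $0$.
\end{Proposition}

\begin{proof}
Since $\det g=1$, the entries of $g^{-1}$ are polynomials in those of $g$.
So by (a), $\cF$ is a smooth map into $\Omega^{0,1}_r\otimes M_n(\C)$. Its
values lie in $\cA$, because $\cF(g)$ is the $(0,1)$ part of the
$\fg^\C$-valued form $dg\,g^{-1}$. Also $\cF(\one)=0$.

From $\cF(ge^\xi)=\cF(g)+g\,\cF(e^\xi)\,g^{-1}$ we see that the derivative
of $\cF$ at $g$ is $\xi\mapsto g(\dbar\xi)g^{-1}$. This is an isomorphism
${\rm Lie}(\cG)\to\cA$ by (a) and (b). Hence $\cF$ is a local
diffeomorphism.

Finally, if $\cF(g)=\cF(h)=A$, then
$\dbar(g^{-1}h)=-g^{-1}Ah+g^{-1}Ah=0$. Thus $g^{-1}h$ is constant, and
evaluating at $p$ gives $g=h$.
\end{proof}

\subsection{The image of $\cF$ along a complex line}

\begin{Proposition}\label{line}
Let $A\in\cA$. Each bounded subset of $\C$ contains only finitely many $z$
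with $zA\notin\cF(\cG)$.
\end{Proposition}

\begin{proof}
Define $K_A:E\to E$ by $K_Au=T(Au)$. By (a) and (b), this formula gives a
bounded operator from $H_r\otimes M_n(\C)$ to $E$. The inclusion of $E$ in
$H_r\otimes M_n(\C)$ is compact, so $K_A$ is compact. By the definition of
$T$, for $u\in E$ and $z\in\C$,
\begin{equation}\label{lin}
(I-zK_A)u=\one\quad\Longleftrightarrow\quad
\dbar u=zAu\ \text{ and }\ u(p)=\one.
\end{equation}
Let $D$ be the set of $z$ for which $I-zK_A$ is invertible. By (c), $D$
omits only finitely many points of each bounded set. In particular it is
open and connected, and it contains $0$. For $z\in D$ the unique solution
of (\ref{lin}) is
$$u_z=(I-zK_A)^{-1}\one,$$
which is holomorphic in $z$. It suffices to show that $u_z$ takes values
in $G^\C$ for all $z\in D$, since then $u_z\in\cG$ and $\cF(u_z)=zA$.

For $z$ near $0$, Proposition \ref{open} provides $g\in\cG$ with
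$\cF(g)=zA$. This $g$ solves (\ref{lin}), so $u_z=g$ takes values in
$G^\C$.

The identity theorem extends this to all of $D$. Indeed, fix $x\in\P^1$,
and let $O$ be the interior of $\{z\in D:u_z(x)\in G^\C\}$. We have shown
that $0\in O$. Let $z_0\in D$ lie in the closure of $O$. Since $G^\C$ is a
closed complex submanifold of $M_n(\C)$, it contains $u_{z_0}(x)$, and near
that point it is the zero set of a holomorphic map $\varphi$. The function
$z\mapsto\varphi(u_z(x))$ is holomorphic on a disc about $z_0$ and vanishes
on a nonempty open subset of the disc. It therefore vanishes on the whole
disc, and $z_0\in O$. As $D$ is connected, $O=D$.
\end{proof}

\subsection{The measure $\mu_\cG^{s,t}$ has total mass one}
Let $\lambda<-1$ and $s>(1-\lambda)/2$, and take $r=\lambda+2s$, so that
$r>1$.\footnote{This includes the range $\lambda<-2$, $s>(1-\lambda)/2$ of
\cite{w}.} Let $W$ be the bundle of $\fg^\C$-valued $(0,1)$-forms on
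$\P^1$, with the Hermitian metric induced by the K\"ahler metric and the
inclusion $\fg^\C\subset M_n(\C)$. Let $\cB=\Gamma_\lambda(W)$. The
operator $(-\Delta+1)^s:\cA\to\cB$ is a complex linear isomorphism.
Following \cite{w}, put
$$\cF_s=(-\Delta+1)^s\circ\cF:\cG\to\cB,\qquad
\mu_\cG^{s,t}=\cF_s^*\mu_W^t.$$

\begin{Theorem}[Weitsman]\label{mass}
The map $\cF_s$ is a diffeomorphism of $\cG$ onto an open subset of $\cB$
whose complement has $\mu_W^t$-measure zero for every $t>0$. Consequently,
for every $t>0$, $\mu_\cG^{s,t}$ is a Borel measure on $\cG$ with
$$\mu_\cG^{s,t}(\cG)=1\qquad\text{and}\qquad
(\cF_s)_*\mu_\cG^{s,t}=\mu_W^t.$$
\end{Theorem}

\begin{proof}
By Proposition \ref{open}, $\cF_s$ is a diffeomorphism onto the complement
of a closed set $Z\subset\cB$. Given $y\in\cB$, let
$A=(-\Delta+1)^{-s}y$. Then $e^{i\theta}y\in Z$ exactly when
$e^{i\theta}A\notin\cF(\cG)$. By Proposition \ref{line} this happens for
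only finitely many $\theta\in[0,2\pi)$. Hence $\mu_W^t(Z)=0$ by
Proposition \ref{circle}. The last two assertions follow from
(\ref{pull}).
\end{proof}

\begin{Remark}\label{credit}
Proposition \ref{open} and its proof are essentially those of \cite{w}
(Theorem 2 and Section 4.1). What differs from \cite{w} is the proof that
the image has full measure, and its ingredients are classical. The
reduction of an equation $\dbar u=Au$ to a compact integral equation is
basic to Vekua's theory \cite{vekua}; for a recent treatment of matrix
$\dbar$-problems see Bertola, Grava and Orsatti \cite{bgo}. For vector
bundles, Proposition \ref{line} is a form of the principle that a
holomorphic family of bundles on $\P^1$ with one trivial member is trivial
away from a divisor. This principle appears in the work of Malgrange
\cite{malgrange} (see also \cite{bertola}) and is reflected in Quillen's
determinant \cite{q}. The relation between Gaussian null sets and the
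exceptional sets of complex analysis is also an old subject (see Dineen and
Noverraz \cite{dn}), and averaging over a circle is a standard device. The
contribution here is to combine these ideas. Because we work on one line at
a time, we need no determinant, no Schatten class estimate, and no theorem
on zero sets in infinite dimensions.
\end{Remark}

\section{Conclusions}

\subsection{Other measures and other groups}
The only property of the probability measure $\mu_W^t$ that we used is
circle invariance. The only property of $G^\C$ that we used is that it is a
closed complex Lie subgroup of $SL(n,\C)$. Theorem \ref{mass} therefore
holds for every such group, semisimple or not, and for every circle
invariant Borel probability measure on $\cB$, Gaussian or not.

\subsection{A formula for the random field}
Suppose that $A=\cF(g)$ and $u=K_Au$. Then $g^{-1}u$ is holomorphic and
vanishes at $p$, so $u=0$. By (c), $I-K_A$ is invertible. Together with the
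proof of Proposition \ref{line}, this gives
$$\cF(\cG)=\{A\in\cA: I-K_A\text{ is invertible}\},\qquad
\cF^{-1}(A)=(I-K_A)^{-1}\one.$$
Thus $\mu_\cG^{s,t}$ is the law of $(I-K_A)^{-1}\one$, where
$A=(-\Delta+1)^{-s}\sigma$ and $\sigma$ has law $\mu_W^t$.

\subsection{Expectations}
By Theorem \ref{mass}, for any Borel function $\Phi$ on $\cA$,
$$\int_\cG\Phi(\dbar g\,g^{-1})\,d\mu_\cG^{s,t}(g)
=\int_\cB\Phi\big((-\Delta+1)^{-s}\sigma\big)\,d\mu_W^t(\sigma)$$
whenever either side converges absolutely. This identity is all that the
comparison with the formulas of Frenkel and Zhu \cite{fz} in \cite{w},
Section 4.2, requires of the measure. The rest of that computation is an
application of Wick's theorem, which we do not repeat.

\end{document}
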